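\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}

\title{Rationality of spectra in dimension one via Pythagoras' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Song proved that a spectrum containing $0$ of a finite set of
integers, or of a bounded subset of $\R$ of measure one, is rational. The
difficult step is a theorem that forces certain complex numbers to have equal
moduli. We prove that step in one paragraph, by applying Pythagoras' theorem
along Horner's scheme, and we deduce both rationality theorems in full. No
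positive-definite kernel, Schur product or maximum principle is needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A set $\Lambda\subset\R$ is a \emph{spectrum} of a
measurable set $\Omega\subset\R$ of finite positive measure if the functions
$e(\lambda x)$, $\lambda\in\Lambda$, form an orthogonal basis of
$L^2(\Omega)$. A set $\Gamma\subset\R/\Z$ is a \emph{spectrum} of a finite
nonempty set $A\subset\Z$ if the vectors $(e(a\gamma))_{a\in A}$,
$\gamma\in\Gamma$, form an orthogonal basis of $\C^A$.

We give a short proof of the following three theorems of Fu and Song
\cite[Theorems 1.1--1.3]{FS}.

\begin{theorem}\label{rigid}
Let $A\subset\Z$ have $d$ elements, and let $w_1,\dots,w_d$ be nonzero complex
numbers with
\begin{equation}\label{orth}
  \sum_{a\in A}(w_j/w_i)^a=d\,\delta_{ij}\qquad(1\le i,j\le d).
\end{equation}
Then $|w_1|=\dots=|w_d|$.
\end{theorem}

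\begin{theorem}\label{finite}
If $\Gamma$ is a spectrum of a finite set $A\subset\Z$ and $0\in\Gamma$, then
$\Gamma\subset\frac1N\Z/\Z$ for some positive integer $N$.
\end{theorem}

\begin{theorem}\label{bounded}
If $\Lambda$ is a spectrum of a bounded measurable set $\Omega\subset\R$ with
$|\Omega|=1$, and $0\in\Lambda$, then $\Lambda\subset\Q$.
\end{theorem}

By work of Dutkay and Lai \cite{DL}, Theorem~\ref{bounded} makes Fuglede's
conjecture on $\R$ equivalent to Fuglede's conjecture on all finite cyclic
groups.

\subsection*{Previous work}
Konyagin and \L aba \cite{KL} applied Galois theory to finite spectra under an
irreducibility hypothesis, and Bose and Madan \cite{BM} proved special cases
of Theorem~\ref{bounded}. That theorem was also claimed in \cite{Z}; see
\cite{FS} for a discussion of a gap in the argument. We know of two complete
proofs of rationality.

Fu and Song \cite{FS} reduce everything to Theorem~\ref{rigid}. To prove it,
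they sort the $w_j$ into layers by modulus, attach a Gram matrix to each
layer, and determine its eigenvalues. They show by a contour integral that
$\sinh(tx)/\sinh(Tx)$ is positive definite for $0<t<T$. They then combine the
layers using this kernel and the Schur product theorem, and reach a
contradictory eigenvalue bound. This proof is reproduced in
\cite[Appendix A]{four}.

Li and Shi \cite{LS} recover Theorem~\ref{finite} from a more general theorem
on weak tilings, which we do not reprove here. They work on a compact group
built from the frequencies and apply a sequence of ``Galois filters''. Their
key estimate uses the same hyperbolic kernel. They prove it once with Schur
products, and once by harmonic extension to a strip and the minimum principle.

\subsection*{What is new}
We replace all of this analysis by the Lemma of Section~\ref{sec:lemma}, whose
proof uses only Pythagoras' theorem in $\C^d$. The Lemma assumes that power
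sums vanish at the positive differences of $A$ only, whereas the argument of
\cite{FS} needs the differences of both signs. The method also gives a
stability estimate that is independent of the diameter of $A$
(Section~\ref{sec:stable}, which is not needed for the three theorems).

The route from Theorem~\ref{rigid} to Theorems~\ref{finite} and~\ref{bounded}
is that of Fu and Song, as is the passage from \eqref{orth} to power sums. We
include these steps in full, and avoid the appeal in \cite{FS} to Landau's
density theorem. Besides textbook facts we use two published results, both of
which are also used in \cite{FS}.

\begin{itemize}
\item \emph{Kronecker's theorem} \cite{K}. An algebraic integer all of whose
conjugates have modulus $1$ is a root of unity.
\item \emph{Periodicity} (Iosevich and Kolountzakis \cite{IK}). If $\Lambda$
is a spectrum of a bounded measurable set $\Omega\subset\R$ of measure $1$,
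then $\Lambda+T=\Lambda$ for some $T>0$. This is used only for
Theorem~\ref{bounded}.
\end{itemize}

\section{Equal moduli}\label{sec:lemma}

\begin{lemma}
Let $a_1<\dots<a_d$ be integers, and let $w_1,\dots,w_d$ be nonzero complex
numbers with
\begin{equation}\label{power}
  \sum_{j=1}^d w_j^{\,a_k-a_l}=0\qquad(1\le l<k\le d).
\end{equation}
Then $|w_1|=\dots=|w_d|$.
\end{lemma}

We give $\C^d$ its standard Hermitian inner product and norm, and we multiply
vectors coordinatewise. Write $w^n=(w_1^n,\dots,w_d^n)$ and
$\one=w^0=(1,\dots,1)$. Thus $\|\one\|^2=d$, and \eqref{power} says that
$w^{a_k-a_l}$ is orthogonal to $\one$ for $l<k$.

\begin{proof}
Condition \eqref{power} is preserved when we permute the $w_j$ or divide them
all by one number. So we may assume that $w_1=1$ and that $|w_j|\le1$ for all
$j$. Put $v_k=\sum_{l=1}^k w^{a_k-a_l}$. Then $v_1=\one$ and, as in Horner's
scheme,
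\[
  v_k=\one+w^{a_k-a_{k-1}}v_{k-1}\qquad(2\le k\le d).
\]
The second summand equals $\sum_{l<k}w^{a_k-a_l}$, so it is orthogonal to
$\one$. By Pythagoras' theorem,
\[
  \|v_k\|^2=d+\|w^{a_k-a_{k-1}}v_{k-1}\|^2\le d+\|v_{k-1}\|^2
  \qquad(2\le k\le d).
\]
If some $|w_j|<1$, the inequality is strict for $k=2$, because $v_1=\one$.
Summing over $k$ then gives $\|v_d\|^2<d^2$. This is impossible, since the
first coordinate of $v_d$ is $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Write $A=\{a_1<\dots<a_d\}$, and define $d\times d$ matrices by
$U_{il}=w_i^{-a_l}$ and $V_{kj}=w_j^{a_k}$. Condition \eqref{orth} says that
$UV=dI$. Hence $VU=dI$. The $(k,l)$ entry of $VU$ is
$\sum_jw_j^{a_k-a_l}$, so \eqref{power} holds and the Lemma applies.
\end{proof}

\section{Rationality}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $d=\#A$ and $\Gamma=\{\gamma_1,\dots,\gamma_d\}$, with $\gamma_1=0$. By
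orthogonality, the numbers $z_j=e(\gamma_j)$ satisfy \eqref{orth}. Since
$z_1=1$, the case $i=1$ shows that $z_2,\dots,z_d$ are roots of the monic
integer polynomial $\sum_{a\in A}X^{a-\min A}$. So all the $z_j$ are algebraic
integers in its splitting field $K\subset\C$.

For $\sigma\in\Gal(K/\Q)$, the numbers $\sigma(z_1),\dots,\sigma(z_d)$ also
satisfy \eqref{orth}. Theorem~\ref{rigid} gives
$|\sigma(z_j)|=|\sigma(z_1)|=1$. Every conjugate of $z_j$ has the form
$\sigma(z_j)$, so $z_j$ is a root of unity by Kronecker's theorem. Take $N$ to
be a common multiple of the orders of the $z_j$.
\end{proof}

The last step is the standard decomposition into fibres; see
\cite{DJ} and \cite[Section 3]{FS}.

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $T>0$ be a period of $\Lambda$, and write $\Lambda=T(\Gamma+\Z)$ with
$0\in\Gamma\subset[0,1)$. Then $\Gamma+\Z$ is a spectrum of the set $T\Omega$,
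which has measure $T$. In particular $\Gamma$ is countable. For $x\in[0,1)$
put
\[
  A_x=\{n\in\Z: x+n\in T\Omega\}.
\]
Since $\Omega$ is bounded, all the $A_x$ lie in one finite set. For
$\gamma,\gamma'\in\Gamma$ and $k\in\Z$, orthogonality gives
\[
  \int_0^1 e(kx)\sum_{n\in A_x}e\bigl((\gamma-\gamma')(x+n)\bigr)\,dx
  =\int_{T\Omega}e\bigl((k+\gamma-\gamma')y\bigr)\,dy
  =T\delta_{\gamma\gamma'}\delta_{k0}.
\]
By uniqueness of Fourier coefficients, the sum under the first integral equals
$T\delta_{\gamma\gamma'}$ almost everywhere. Dividing by
$e((\gamma-\gamma')x)$, we get, for almost every $x$,
\begin{equation}\label{fibre}
  \sum_{n\in A_x}e\bigl((\gamma-\gamma')n\bigr)=T\delta_{\gamma\gamma'}
  \qquad\text{for all }\gamma,\gamma'\in\Gamma.
\end{equation}
Choose a set $E\subset[0,1)$ of positive measure on which \eqref{fibre} holds
and $A_x$ equals a fixed set $A$. By \eqref{fibre}, $T=\#A$ is an integer, and
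the vectors $(e(\gamma n))_{n\in A}$, $\gamma\in\Gamma$, are orthogonal.

These vectors also span $\C^A$. Indeed, let $(c_n)_{n\in A}$ be orthogonal to
all of them. Define $f\in L^2(T\Omega)$ by $f(x+n)=c_n$ for $x\in E$ and
$n\in A$, and by $f=0$ elsewhere. For all $\gamma\in\Gamma$ and $k\in\Z$,
\[
  \int_{T\Omega}f(y)\,e\bigl(-(\gamma+k)y\bigr)\,dy
  =\int_E e\bigl(-(\gamma+k)x\bigr)\,dx\cdot\sum_{n\in A}c_n\,e(-\gamma n)=0.
\]
By completeness $f=0$, so every $c_n$ is $0$.

Thus $\Gamma$, viewed in $\R/\Z$, is a spectrum of $A$.
Theorem~\ref{finite} gives $\Gamma\subset\Q$. Since $T$ is an integer,
$\Lambda=T(\Gamma+\Z)\subset\Q$.
\end{proof}

\section{A quantitative form of the Lemma}\label{sec:stable}

The same computation, done one coordinate at a time, gives an inequality that
holds without any orthogonality assumption.

\begin{proposition}
Let $d\ge2$ and let $a_1<\dots<a_d$ be integers. Let $w_1,\dots,w_d$ lie in
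the closed unit disc, with $w_1=1$, and put $p(n)=\sum_jw_j^n$. Then
\[
  \sum_{j=1}^d\bigl(1-|w_j|^2\bigr)\le 2\re\sum_{l<k}p(a_k-a_l).
\]
In particular, if $|p(a_k-a_l)|\le\varepsilon$ for all $l<k$, then the left
side is at most $d(d-1)\varepsilon$.
\end{proposition}

\begin{proof}
For $z\in\C$ put
\[
  s_k=1+\sum_{l=1}^{k-1}z^{a_k-a_l},\qquad
  H(z)=d+2\re\sum_{1\le l<k\le d}z^{a_k-a_l}.
\]
Sum the identity $2\re s_k-1=|s_k|^2-|s_k-1|^2$ over $1\le k\le d$. Since
$s_1=1$ and $s_{k+1}-1=z^{a_{k+1}-a_k}s_k$, we obtain
\[
  H(z)=|s_d|^2+\sum_{k=1}^{d-1}\bigl(1-|z|^{2(a_{k+1}-a_k)}\bigr)|s_k|^2 .
\]
For $|z|\le1$ all terms are nonnegative, and the term $k=1$ gives
$H(z)\ge1-|z|^2$. As $H(w_1)=H(1)=d^2$,
\[
  d^2+2\re\sum_{l<k}p(a_k-a_l)=\sum_{j=1}^dH(w_j)
  \ge d^2+\sum_{j=2}^d\bigl(1-|w_j|^2\bigr).\qedhere
\]
\end{proof}

The function $H$ is the harmonic extension of $\bigl|\sum_kz^{a_k}\bigr|^2$
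from the unit circle to the disc. For $a_k=k$ it extends a multiple of the
Fej\'er kernel. Normalizing the largest of the $w_j$ to be $1$ and summing the
extended Fej\'er kernel over the $w_j$ is a classical device in Tur\'an's
power sum theory; see \cite[Section 4]{LMO} and \cite[Chapter 5]{M}. The proof
of the Lemma can be read as an algebraic form of that device, with an
arbitrary finite set of integers in place of an interval.

\end{document}
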